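\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\mi}{\boxminus}
\newcommand{\pl}{\boxplus}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\Gr}{\Gamma_{\rm rim}}
\title{Competing critical droplets and sharp asymptotics\\ for a probabilistic cellular automaton with self-interaction}
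\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the escape from metastability of a reversible probabilistic cellular automaton on a finite torus, in the limit of zero temperature. All spins are updated simultaneously. Each one feels its nearest neighbors, a magnetic field $h>0$, and its own previous value with a weight $\kappa\in(0,1]$, the self-interaction. Rigorous results were available only for $\kappa=0$ and $\kappa=1$. For intermediate values, Cirillo, Nardi and Spitoni predicted in 2008 that the ratio $\kappa/h$ decides whether a flip-flopping chessboard phase appears on the way from the minus phase to the plus phase. We prove this prediction. In two dimensions the chessboard is visited for $\kappa<\kappa_c(h)$ and avoided for $\kappa>\kappa_c(h)$, where $\kappa_c(h)=h/2+h^2/16+O(h^3)$ solves an explicit equation. For all but finitely many $\kappa$ we determine the energy barrier, the unique minimal gate and the prefactor of the mean transition time. The critical droplets are of three different types. In every dimension we reduce the barrier to a planar min-max problem, prove that the minus state is the only metastable state, and obtain the limit law of the transition time, the mixing time and the spectral gap.

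\medskip\noindent{\it AMS 2020 subject classifications.} 60J10; 60K35; 82C20; 82C26.

\noindent{\it Key words and phrases.} Probabilistic cellular automata, metastability, competitive nucleation, critical droplet, potential theory.
\end{abstract}

\tableofcontents

\section{Introduction}

A system prepared near a first order phase transition can stay for a very long time in the wrong phase, and then move abruptly to the stable one. This is the phenomenon of \emph{metastability}. At low temperature its study revolves around three questions: how long the transition takes, which \emph{critical configurations} trigger it, and which route the system follows. The last two questions become delicate when a third phase is available. The system may then nucleate the stable phase directly, or it may first nucleate the intermediate phase. A competition between different critical droplets decides between the two routes.

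In this paper we consider a parallel dynamics with such a competition, the \emph{tuned cross} probabilistic cellular automaton (PCA). At each time step every spin of a finite torus is resampled, independently of the others, in the field produced by its nearest neighbors, by an external field $h>0$ and by its own previous value multiplied by $\kappa$. The all-plus state $\pl$ is stable. We start from the all-minus state $\mi$ and let the inverse temperature $\beta$ tend to infinity. The third phase is a pair of chessboards that the dynamics exchanges at each step.

Our first goal is to describe the transition in two dimensions. Theorem \ref{th:two} gives the energy barrier and a threshold $\kappa_c(h)$, and Theorem \ref{th:route} shows that the chessboard is visited below the threshold and avoided above it. Theorem \ref{th:gate} identifies the critical configurations. They are chessboard droplets for $\kappa<\kappa_c$, plus droplets with a flip-flopping side for $\kappa_c<\kappa<h$, and plus droplets with a protuberance of two sites for $\kappa>h$. Theorem \ref{th:time} gives the sharp asymptotics of the transition time. Our second goal is to treat higher dimensions. There we obtain the barrier in variational form (Theorem \ref{th:all}) and the sharp asymptotics with a prefactor in variational form. We do not classify the critical droplets for $d\ge3$.

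The strategy is to regard a \emph{step} of the automaton, rather than a state, as the basic object. A step is a configuration of two Ising layers coupled with strength $\kappa$, and the isoperimetric inequality reduces its energy to a function of two integers. The energy is also submodular, which excludes deep traps without any classification of the local minima. In this picture the critical configurations are edges that join the valley of $\mi$ directly to the valley of $\pl$, so that the prefactor is obtained by counting them.

The two extreme values of $\kappa$ are well understood in two dimensions. For $\kappa=0$, Cirillo and Nardi \cite{CN} proved that the chessboard is visited, and sharp asymptotics were obtained in \cite{CNS16,BJN}. For $\kappa=1$, after the heuristic and numerical study \cite{BCLS}, Cirillo, Nardi and Spitoni \cite{CNS08a} found the barrier and the critical droplet, and Nardi and Spitoni \cite{NS} computed the prefactor. The range $0<\kappa<1$ was studied in \cite{CNS08b} by a heuristic comparison of droplet energies and by simulations, which place the change of route near $\kappa=h/2$; see also the surveys \cite{CNS18,CJS}. To our knowledge there was no rigorous result in this range, nor for $d\ge3$.

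\medskip\noindent{\bf State of the art.} The pathwise approach to metastability goes back to \cite{CGOV}; see \cite{OV}, and \cite{MNOS} for the notion of gate. The potential-theoretic approach was introduced in \cite{BEGK} and is presented in \cite{BH}. For the Ising model with single-spin updates they were applied in \cite{NeSc,Ne,BM}. Our proofs borrow three known ideas. The first is the representation of a reversible PCA by a spin system on a doubled graph \cite{LMS,ADSST}. The second is to bound a stability level by superimposing a reference path on a given configuration \cite{BM,BH}. The third is the uncrossing argument of Bienstock and Seymour \cite{BS}.

\medskip
The paper is organized as follows. Section \ref{s:model} defines the model and Section \ref{s:indep} collects general notions. The results are stated in Section \ref{s:results}, and Section \ref{s:tools} contains the tools. Section \ref{s:land} proves the results on the energy landscape, and Section \ref{s:sharp} those on the dynamics.

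\section{Definition of the model}\label{s:model}

\subsection{The tuned cross automaton}

Let $d\ge2$ and $\Lambda=(\Z/L\Z)^d$. Throughout the paper
\[
0<h<\tfrac12,\qquad 0<\kappa\le1,
\]
and $L$ is even and sufficiently large in terms of $d,h,\kappa$. For a \emph{state} $\sigma\in\{-1,+1\}^\Lambda$ put $S_\sigma(x)=\kappa\sigma(x)+\sum_{y\sim x}\sigma(y)$. The automaton is the Markov chain $(X_t)_{t\ge0}$ with transition probabilities
\begin{equation}
P(\sigma,\eta)=\prod_{x\in\Lambda}\frac{e^{\beta\eta(x)(S_\sigma(x)+h)}}{2\cosh\beta(S_\sigma(x)+h)} .
\end{equation}
The \emph{chessboards} are the two states in which all pairs of neighboring spins disagree.

\subsection{Transition energy}

Define
\begin{equation}\label{eq:H}
H(\sigma,\eta)=c_0-\frac12\sum_x\eta(x)S_\sigma(x)-\frac h2\sum_x\big(\sigma(x)+\eta(x)\big),
\end{equation}
where $c_0$ is chosen so that $H(\mi,\mi)=0$. This function is symmetric, and
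\[
P(\sigma,\eta)=\frac{e^{-2\beta H(\sigma,\eta)}}{\pi(\sigma)},\qquad \pi(\sigma)=\sum_\eta e^{-2\beta H(\sigma,\eta)} .
\]
Hence the automaton is the random walk on a network with conductances $e^{-2\beta H}$. It is reversible with respect to $\mu=\pi/Z$, where $Z=\sum_\sigma\pi(\sigma)$.

\begin{remark}
Our energies are one half of those in \cite{CN,CNS08a,CNS08b}. This accounts for the factor $2$ in the exponents.
\end{remark}

\section{Model-independent definitions and notations}\label{s:indep}

This section applies to any finite connected network in which each edge $e$ has an energy $H(e)$ and conductance $e^{-2\beta H(e)}$. All asymptotics refer to $\beta\to\infty$, and ``w.h.p.'' means with probability tending to one. The letter $C$ denotes constants independent of $\beta$.

\medskip\noindent{\bf 1. Trajectories and communication height.}
A \emph{trajectory} is a walk in the network, and its \emph{height} is the largest energy of its edges. The \emph{communication height} $\Phi(\sigma,S)$ is the least height of a trajectory from $\sigma$ to the set $S$. Trajectories attaining it are \emph{optimal}. We write $\tau_S=\min\{t\ge0:X_t\in S\}$.

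\medskip\noindent{\bf 2. Stability level and metastable states.}
The energy $H(\sigma)$ of a state is the least energy of an edge at $\sigma$, so that $\pi(\sigma)\asymp e^{-2\beta H(\sigma)}$. If $\sigma$ is not a global minimum, its \emph{stability level} is
\[
V_\sigma=\Phi\big(\sigma,\{\eta:H(\eta)<H(\sigma)\}\big)-H(\sigma).
\]
The states of largest stability level are called \emph{metastable}.

\medskip\noindent{\bf 3. Gates.}
A \emph{gate} from $\sigma$ to $\eta$ is a set of edges of energy $\Phi(\sigma,\eta)$ that meets every optimal trajectory. It is \emph{minimal} if no proper subset is a gate.

\medskip\noindent{\bf 4. Capacities.}
The capacity $\cp(\rho,S)$ is the minimum of $\sum_{e=\{\sigma,\eta\}}e^{-2\beta H(e)}(\varphi(\sigma)-\varphi(\eta))^2$ over functions with $\varphi(\rho)=1$ and $\varphi|_S=0$. It is attained at $\varphi(\sigma)=\PP_\sigma(\tau_\rho<\tau_S)$. We use the following standard facts \cite[Chapters 7, 8, 16]{BH}:
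\begin{gather}
\cp(\rho,S)\asymp e^{-2\beta\Phi(\rho,S)},\qquad
\PP_\sigma(\tau_S<\tau_{S'})\le\frac{\cp(\sigma,S)}{\cp(\sigma,S')},\label{eq:cap}\\
\EE_\rho\,\#\{t<\tau_S:X_t=\sigma\}=\frac{\pi(\sigma)\,\PP_\sigma(\tau_\rho<\tau_S)}{\cp(\rho,S)}\le\frac{\pi(\sigma)}{\cp(\sigma,S)} .\label{eq:green}
\end{gather}

\section{Main results}\label{s:results}

\subsection{Geometric definitions}

\noindent{\bf 1. The bilayer.}
Let $\hL=\Lambda\times\{1,2\}$. Join $(x,i)$ to $(y,i)$ when $x\sim y$, and join $(x,1)$ to $(x,2)$. This graph is bipartite, and each of its classes $\hL_0,\hL_1$ projects bijectively onto $\Lambda$. A \emph{configuration} is a subset $\xi\subseteq\hL$, which we write as the pair $(A,B)$ of its two layers.

Place a state $\sigma$ on $\hL_0$ and a state $\eta$ on $\hL_1$, and let $(A,B)$ be the set of plus spins. The terms of \eqref{eq:H} correspond to the bonds and sites of $\hL$, and we find that $H(\sigma,\eta)$ equals
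\begin{equation}\label{eq:bil}
H(A,B)=|\partial A|+|\partial B|+\kappa|A\triangle B|-h(|A|+|B|).
\end{equation}
Here $|\partial A|$ is the \emph{perimeter} of $A$, the number of bonds with exactly one end in $A$. Exchanging $\sigma$ and $\eta$ exchanges the layers. So the edges of the automaton are the configurations, taken up to exchange of the layers, and we call $\sigma,\eta$ the \emph{endpoints} of $(A,B)$. During such a step the spins in $A\cap B$ stay plus and those in $A\triangle B$ flip. In particular $(\Lambda,\emptyset)$ joins the two chessboards.

\medskip\noindent{\bf 2. The reduced energy.}
Let $p(n)$ be the least perimeter of a set of $n$ sites in $\Z^d$. Put $u=h-\kappa$, $v=h+\kappa$ and
\begin{equation}
F(a)=p(a)-ua,\qquad G(b)=p(b)-vb,\qquad f(a,b)=F(a)+G(b).
\end{equation}
A \emph{planar path} is a nearest-neighbor path in $\{(a,b)\in\Z^2:0\le b\le a\}$ that starts at the origin. Its height is the supremum of $f$ along it.

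\medskip\noindent{\bf 3. Quasi-squares, bars and protuberances.}
Let $d=2$. A \emph{quasi-square} $Q_j$ is a $\lfloor j/2\rfloor\times\lceil j/2\rceil$ rectangle, in either orientation. It has $q_j=\lfloor j^2/4\rfloor$ sites. Adding a \emph{bar} of $\ell_j=\lceil j/2\rceil$ sites along a longest side gives a $Q_{j+1}$. A \emph{protuberance} is a single site attached to a side of a rectangle. For $0<w<1$ put
\begin{equation}
\lambda_w=\lceil2/w\rceil,\qquad n_w=\lambda_w(\lambda_w-1)+1,\qquad \gamma(w)=4\lambda_w-wn_w .
\end{equation}
These are the critical length, critical volume and barrier of one Ising layer in the field $w$. We abbreviate $\lambda=\lambda_h$. Note that $\lambda\ge5$.

\subsection{Energy barrier in every dimension}

Let $\Gamma=\Gamma(d,h,\kappa)$ be the infimum of the heights of unbounded planar paths.

\begin{theorem}[Barrier and metastable state]\label{th:all}
Let $d\ge2$.
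\begin{itemize}
\item[(a)] $\Phi(\mi,\pl)=\Gamma$.
\item[(b)] $V_\mi=\Gamma$, and $V_\sigma<\Gamma$ for all $\sigma\ne\mi,\pl$. So $\mi$ is the only metastable state.
\item[(c)] For every fixed $\theta>0$, with the convention $0^{1-d}=\infty$,
\[
\lim_{h\downarrow0}h^{d-1}\,\Gamma(d,h,\theta h)=2^d(d-1)^{d-1}\min\big\{2,\ (1-\theta)_+^{1-d}\big\}.
\]
\end{itemize}
\end{theorem}

The proof is in Section \ref{ss:all}. The two terms of the minimum correspond to plus droplets and to chessboard droplets. They cross at $\kappa/h=1-2^{-1/(d-1)}$.

\subsection{Gate in two dimensions}

Let $d=2$ and $2/h\notin\N$. Put $\kappa_1=(2\lambda-1)h-4$ and, for $\kappa<h$,
\begin{equation}\label{eq:rim}
\Gr=2\gamma(h)-(h-\kappa)(\lambda-1)+(\kappa_1-\kappa)_+ .
\end{equation}
We shall see that the equation $\gamma(h-\kappa)=\Gr$ has exactly one solution $\kappa_c=\kappa_c(h)$ in $(0,h)$. We call $(h,\kappa)$ \emph{regular} if $2/h\notin\N$, if $\kappa\notin\{h,\kappa_1\}$, and if $2/(h-\kappa)\notin\N$ in case $\kappa\le\kappa_c$. For a given $h$ with $2/h\notin\N$ this excludes finitely many $\kappa$.

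\begin{theorem}[Barrier and threshold]\label{th:two}
We have $h/2<\kappa_c<h$ and $\kappa_c=h/2+h^2/16+O(h^3)$. For regular $(h,\kappa)$,
\[
\Gamma=\begin{cases}\gamma(h-\kappa)&\text{if }\kappa\le\kappa_c,\\ \Gr&\text{if }\kappa_c\le\kappa<h,\\ 2\gamma(h)+\kappa-h&\text{if }\kappa>h.\end{cases}
\]
\end{theorem}

The proof is in Section \ref{ss:two}. To describe the gate, put $j^*=2\lambda-1$ if $\kappa>\kappa_1$ and $j^*=2\lambda-2$ if $\kappa<\kappa_1$. Let $\ell^*=\ell_{j^*}$, which equals $\lambda$ or $\lambda-1$ respectively.

\begin{definition}\label{def:crit}
Each of the following sets contains the listed configurations $(A,B)$ and their images $(B,A)$.
\begin{itemize}
\item[(a)] $\cC_{\rm chess}$: the layer $B$ is empty, and $A$ is a $\lambda_u\times(\lambda_u-1)$ rectangle with a protuberance on a longest side.
\item[(b)] $\cC_{\rm rim}$: the layer $A$ is a $Q_{j^*}$ together with a bar along a longest side, and $B$ is the same $Q_{j^*}$ together with one site of that bar.
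\item[(c)] $\cC_{\rm plus}$: the layer $B$ is a $\lambda\times(\lambda-1)$ rectangle with a protuberance on a longest side, and $A$ has one more site, next to the protuberance on that side.
\end{itemize}
The \emph{critical set} $\cC$ is $\cC_{\rm chess}$ for $\kappa<\kappa_c$, $\cC_{\rm chess}\cup\cC_{\rm rim}$ for $\kappa=\kappa_c$, $\cC_{\rm rim}$ for $\kappa_c<\kappa<h$, and $\cC_{\rm plus}$ for $\kappa>h$.
\end{definition}

Counting positions and orientations, the number $N=|\cC|/2$ of \emph{critical edges} in these four cases is
\begin{equation}\label{eq:N}
4\lambda_uL^2,\qquad 4(\lambda_u+\ell^*)L^2,\qquad 4\ell^*L^2,\qquad 8(\lambda-1)L^2 .
\end{equation}

\begin{theorem}[Gate]\label{th:gate}
Let $d=2$ and let $(h,\kappa)$ be regular.
\begin{itemize}
\item[(a)] The critical edges form the unique minimal gate from $\mi$ to $\pl$.
\item[(b)] Start from $\mi$. W.h.p.\ exactly one step up to time $\tau_\pl$ uses a critical edge, and this edge is asymptotically uniform among the $N$ critical edges.
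\end{itemize}
\end{theorem}

Part (a) is proved in Section \ref{ss:gate} and part (b) in Section \ref{ss:unif}.

\subsection{Sharp asymptotics and route of the transition}

Let $t_{\rm mix}(\varepsilon)$ be the mixing time in total variation. Let $\rho_\beta$ be the spectral gap, that is, one minus the second largest eigenvalue of $P$.

\begin{theorem}[Transition time]\label{th:time}
Let $d\ge2$. There is $K\in(0,\infty)$ such that
\[
\EE_\mi\tau_\pl=Ke^{2\beta\Gamma}(1+o(1)).
\]
If $d=2$ and $(h,\kappa)$ is regular, then $K=1/N$, with $N$ given by \eqref{eq:N}. In every dimension $\tau_\pl/\EE_\mi\tau_\pl$ converges in law to an exponential variable of mean one. Moreover $\rho_\beta\,\EE_\mi\tau_\pl\to1$ and $t_{\rm mix}(\varepsilon)/\EE_\mi\tau_\pl\to\log(1/\varepsilon)$ for $0<\varepsilon<1$.
\end{theorem}

\begin{theorem}[Route]\label{th:route}
Let $d=2$, let $(h,\kappa)$ be regular, and let $\tau_{\rm chess}$ be the hitting time of the two chessboards. Then
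\[
\lim_{\beta\to\infty}\PP_\mi(\tau_{\rm chess}<\tau_\pl)=
\begin{cases}1&\text{if }\kappa<\kappa_c,\\ \lambda_u/(\lambda_u+\ell^*)&\text{if }\kappa=\kappa_c,\\ 0&\text{if }\kappa>\kappa_c.\end{cases}
\]
\end{theorem}

These two theorems are proved in Sections \ref{ss:time} and \ref{ss:route}.

\begin{remark}
For $\kappa=1$ we recover the barrier of \cite{CNS08a}. For $\kappa=0$ the chessboards are as deep as $\mi$, and the mean transition time is a sum of two terms of the same order \cite{BJN}. Theorem \ref{th:all}(b) shows that any positive self-interaction removes this degeneracy.
\end{remark}

\section{Model-dependent tools}\label{s:tools}

\subsection{Paths in the bilayer}

A \emph{path} is a sequence of configurations in which consecutive terms differ at one site of $\hL$. Its height is the maximum of $H$ along it, and $\Phi(\xi,\xi')$ is the least height of a path from $\xi$ to $\xi'$. Given a trajectory $(\sigma_t)$, let $Y_t$ be the configuration obtained by placing $\sigma_t$ on $\hL_{t\bmod2}$ and $\sigma_{t-1}$ on the other class.

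\begin{lemma}\label{l:transfer}
\begin{itemize}
\item[(a)] $Y_t$ and $Y_{t+1}$ are joined by a path of height $\max\{H(Y_t),H(Y_{t+1})\}$. If $\kappa\ne h$, the interior configurations of this path have strictly smaller energy.
\item[(b)] Each endpoint of $\xi$ is joined to each endpoint of $\xi'$ by a trajectory of height at most $\Phi(\xi,\xi')$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The two configurations differ within one class, which contains no bond. So the energy change caused by each of the required flips does not depend on their order. Perform first the flips that lower the energy. Adding a site that has $k$ neighbors in its own layer changes $H$ by $2d-2k\pm\kappa-h$, and this is nonzero if $\kappa\neq h$.

(b) Consecutive configurations of a path share an endpoint.
\end{proof}

In particular $\Phi(\mi,\pl)=\Phi(\emptyset,\hL)$. By \eqref{eq:bil}, $\hL$ is the unique minimizer of $H$, and $H$ is submodular:
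\begin{equation}\label{eq:sub}
H(\xi\cup\xi')+H(\xi\cap\xi')\le H(\xi)+H(\xi').
\end{equation}

\subsection{Isoperimetric bounds}\label{ss:iso}

We use the solution of the edge-isoperimetric problem in $\Z^d$ \cite{BL,Ne}. It gives $p(n)\ge2dn^{1-1/d}$, together with sets $W_0\subset W_1\subset\cdots$ such that $|W_n|=n$, $|\partial W_n|=p(n)$, and $W_{\ell^d}$ is a cube of side $\ell$. The function $p$ is subadditive. It is nondecreasing, because removing the lexicographically last site of a set does not increase its perimeter. Hence $p(n)=(2d+o(1))n^{1-1/d}$ as $n\to\infty$.

For $\xi=(A,B)$ write $U=A\cup B$, $I=A\cap B$, $a=|U|$ and $b=|I|$. A flip changes exactly one of $U$ and $I$, by one site. If $e$ is the number of bonds between $A\setminus B$ and $B\setminus A$, then
\begin{equation}\label{eq:UI}
H(\xi)=|\partial U|+|\partial I|+2e-ua-vb .
\end{equation}
A subset of $\Lambda$ that misses a coordinate hyperplane in each direction can be regarded as a subset of $\Z^d$. This applies to sets with fewer than $L$ sites. Conversely, wrapping $W_n$ onto the torus does not increase its perimeter when $n\le L^d$. Therefore
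\begin{equation}\label{eq:proj}
H(\xi)\ge f(a,b)\ \text{ if }a<L,\qquad H(W_a,W_b)\le f(a,b)\ \text{ if }b\le a\le L^d .
\end{equation}

Let $b^*\ge1$ be the smallest maximizer of $G$. For $1\le b\le b^*$, subadditivity gives
\begin{equation}\label{eq:Gpos}
G(b)\ge G(b^*)-G(b^*-b)>0 .
\end{equation}

\medskip
Now let $d=2$. Then $p(n)=2(j+1)$ on the \emph{block} $q_j<n\le q_{j+1}$ \cite{HH}. One may construct $(W_n)$ by adding bars to quasi-squares, each bar growing as an interval from an arbitrary site. Let $s(A)$ be the number of rows plus the number of columns that meet a finite set $A\subset\Z^2$. Then $|\partial A|\ge2s(A)$ and $|A|\le q_{s(A)}$. It follows that a set with $q_j$ sites and perimeter $2j$ is a quasi-square. All perimeters are even.

For $0<w<1$ the function $g_w(n)=p(n)-wn$ decreases on each block. For $j\ge2$,
\begin{equation}\label{eq:incr}
g_w(q_{j+1})-g_w(q_j)=g_w(q_{j+1}+1)-g_w(q_j+1)=2-w\ell_j .
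\end{equation}
So $j\mapsto g_w(q_j)$ is concave for $j\geq2$, and $\max g_w=g_w(n_w)=\gamma(w)$. The maximizer is unique if $2/w\notin\N$. Writing $\lambda_w=2/w+\delta$ gives $\gamma(w)=4/w+2-w(1-\delta+\delta^2)$, whence
\begin{equation}\label{eq:gamma}
4/w+2-w\le\gamma(w)\le4/w+2-3w/4 .
\end{equation}

\subsection{Main propositions}

The following two propositions carry the information about the landscape. Their proofs are postponed to Sections \ref{ss:all} and \ref{ss:gate}.

\begin{proposition}\label{p:rec}
Let $d\ge2$. From every configuration $\xi\ne\emptyset,\hL$ there is a path of height less than $H(\xi)+\Gamma$ to a configuration of energy less than $H(\xi)$.
\end{proposition}

\begin{proposition}\label{p:gate}
Let $d=2$ and let $(h,\kappa)$ be regular.
\begin{itemize}
\item[(a)] Every $\xi\in\cC$ has energy $\Gamma$ and lies on a path from $\emptyset$ to $\hL$ whose other configurations have energy less than $\Gamma$. The sites added on entering and on leaving $\xi$ are adjacent in $\hL$.
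\item[(b)] Every path from $\emptyset$ to $\hL$ of height $\Gamma$ meets $\cC$.
\end{itemize}
\end{proposition}

\section{Proof of the main results: energy landscape}\label{s:land}

\subsection{Proof of Theorem \ref{th:all}}\label{ss:all}

\begin{proof}[Proof of Theorem \ref{th:all}]
(a) The \emph{diagonal path} visits $(0,0),(1,0),(1,1),(2,1),\dots$ in this order. With $g_h(n)=p(n)-hn$,
\begin{equation}\label{eq:diag}
f(n,n)=2g_h(n),\qquad f(n+1,n)=g_h(n+1)+g_h(n)+\kappa .
\end{equation}
So its height $\bar\Gamma$ is finite, and $f<0$ on it from some point $(n_0,n_0)$ onward.

Consider a planar path of height $t\le\bar\Gamma$, stopped when it first reaches $a=L-1$. Note that $t\geq f(1,0)>0$. We claim that there is an unbounded planar path of height at most $t$ that reaches $(L^d,L^d)$ without leaving $\{a\le L^d\}$.

If $\kappa<h$, then $F(a)+\max G<0$ for all $a\ge L-1$, since $L$ is large. We continue the given path to the right until $a=L^d$, then upward to the diagonal, and then along the diagonal path. If $\kappa\ge h$, then $F$ is nondecreasing and unbounded, so $f(L-1,b)>\bar\Gamma$ for all $b<n_0$. The given path therefore contains a point $(a,n_0)$. From there we go left to $(n_0,n_0)$ and follow the diagonal path. This proves the claim.

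By \eqref{eq:proj}, the map $(a,b)\mapsto(W_a,W_b)$ turns the new path into a path from $\emptyset$ to $\hL$ of height at most $t$. Hence $\Phi(\emptyset,\hL)\le\Gamma\le\bar\Gamma$. Conversely, take an optimal path from $\emptyset$ to $\hL$ and stop it when $|U|=L-1$. By \eqref{eq:proj} it projects to a planar path of height at most $\Phi(\emptyset,\hL)$, and the claim gives $\Gamma\le\Phi(\emptyset,\hL)$.

(b) For $\sigma\ne\mi,\pl$, apply Proposition \ref{p:rec} to an edge of least energy at $\sigma$. Lemma \ref{l:transfer}(b) gives $V_\sigma<\Gamma$. Since $H(\mi)=0$, iteration yields
\begin{equation}\label{eq:down}
\Phi(\sigma,\pl)<H(\sigma)+\Gamma\qquad\text{whenever }\sigma\ne\mi,\pl\text{ and }H(\sigma)\le0 .
\end{equation}
By (a), no such $\sigma$ can be reached from $\mi$ with height less than $\Gamma$. Thus $V_\mi=\Gamma$.

(c) Put $c_d=2^d(d-1)^{d-1}$. The concave function $2dx^{1-1/d}-wx$ attains its maximum $c_dw^{1-d}$ at $x_w=(2(d-1)/w)^d$. So $\max_n(p(n)-wn)=(c_d+o(1))w^{1-d}$ as $w\downarrow0$. The diagonal path and, for $\theta<1$, the path along the axis $b=0$ give the upper bound.

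For the lower bound, let $\tilde F\le F$ and $\tilde G\le G$ be obtained by replacing $p(x)$ with $2dx^{1-1/d}$. Put $n=\lceil x_h\rceil$. Put $m=\lfloor x_u\rfloor$ if $\theta<1$, and $m=\infty$ otherwise. For small $h$ we have $n\le m$. An unbounded planar path of finite height meets $\{b=n,\ n\le a\le m\}$ or $\{a=m,\ b\le n\}$. On the first set $f\ge\tilde F(n)+\tilde G(n)$, because $\tilde F$ increases on $[n,m]$. On the second, concavity of $\tilde G$ gives $f\ge\min\{\tilde F(m),\tilde F(n)+\tilde G(n)\}$. Finally $\tilde F(n)+\tilde G(n)\sim2c_dh^{1-d}$ and $\tilde F(m)\sim c_du^{1-d}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rec}]
We use only part (a) of Theorem \ref{th:all}.

\medskip\noindent{\bf Step 1: an increasing optimal path.}
We follow \cite{BS}. Consider sequences $\emptyset=\omega_0,\dots,\omega_k=\hL$ with $|\omega_i\setminus\omega_{i-1}|\le1$ and $H(\omega_i)\le\Gamma$. An optimal path is such a sequence, and we fix $k$ to be its length. Choose a sequence that minimizes $\sum H(\omega_i)$ and, subject to this, $\sum|\omega_i|$.

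Suppose that $\omega_{i-1}\not\subseteq\omega_i$. Then $H(\omega_{i-1}\cup\omega_i)\ge H(\omega_i)$, since otherwise we could replace $\omega_i$ by the union. By \eqref{eq:sub}, $H(\omega_{i-1}\cap\omega_i)\le H(\omega_{i-1})$. Replacing $\omega_{i-1}$ by the intersection contradicts minimality. So the sequence is increasing.

\medskip\noindent{\bf Step 2: a minimal nucleus.}
Let $j$ be the first index such that $\omega_j$ has a nonempty subset of energy at most $0$. Among the nonempty subsets of $\omega_j$ of least energy, choose one, $\nu$, that is minimal for inclusion. Put $\nu_i=\omega_i\cap\nu$ for $i\le j$. Since $H(\omega_i\cup\nu)\ge H(\nu)$, inequality \eqref{eq:sub} gives $H(\nu_i)\le H(\omega_i)\le\Gamma$. By construction:
\begin{itemize}
\item for $i<j$, every nonempty subset of $\nu_i$ has positive energy;
\item every nonempty proper subset of $\nu$ has energy greater than $H(\nu)$.
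\end{itemize}
Let $z$ be the first site added in the sequence $(\nu_i)$. It has a neighbor $z'\in\nu$ in its own layer. Indeed $\nu\neq\{z\}$ because $H(\{z\})>0$, and without such a neighbor removing $z$ would lower the energy.

\medskip\noindent{\bf Step 3: superposition.}
Suppose that some layer of $\xi$ is neither empty nor full. Applying to $(\nu_i)$ a symmetry of the torus, and possibly the exchange of layers, we may assume that $z\in\xi$ and $z'\notin\xi$. By \eqref{eq:sub},
\[
H(\xi\cup\nu_i)\le H(\xi)+H(\nu_i)-H(\xi\cap\nu_i).
\]
If $i<j$ and $\nu_i\ne\emptyset$, then $z\in\xi\cap\nu_i$, so the right side is less than $H(\xi)+\Gamma$. For $i=j$, the set $\xi\cap\nu$ is a nonempty proper subset of $\nu$, so $H(\xi\cup\nu)<H(\xi)$. Thus $(\xi\cup\nu_i)_{i\le j}$, with repetitions deleted, is the required path.

\medskip\noindent{\bf Step 4: the chessboard.}
There remains $\xi=(\Lambda,\emptyset)$, up to exchange of layers. The path $(\Lambda,W_b)_{b\le L^d}$ ends at $\hL$ and has height at most $H(\xi)+G(b^*)$. Every unbounded planar path contains a point with $a=b^*$. By \eqref{eq:Gpos}, at this point $f\ge F(b^*)=G(b^*)+2\kappa b^*$. Hence $G(b^*)<\Gamma$.
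\end{proof}

\subsection{Proof of Theorem \ref{th:two}}\label{ss:two}

\noindent{\bf The threshold.}
As a function of $\kappa\in(0,h)$, $\gamma(h-\kappa)$ is continuous and piecewise linear with slopes $n_u\ge n_h>\lambda-1$. It tends to infinity as $\kappa\uparrow h$. The slopes of $\Gr$ are at most $\lambda-1$, so $\gamma(h-\kappa)-\Gr$ is strictly increasing. At $\kappa=h/2$, \eqref{eq:gamma} and $h(\lambda-1)<2$ give
\[
\gamma(h/2)\le8/h+2-3h/8<8/h+3-2h<\Gr .
\]
So $\kappa_c$ exists, is unique and lies in $(h/2,h)$. Since $|\kappa_1|\le h$, the equation for $\kappa_c$ reads $4/u+2=8/h+4-2u/h+O(h)$. This gives first $u/h=1/2+O(h)$, and then $4/u=8/h+1+O(h)$. The expansion of $\kappa_c=h-u$ follows.

\medskip\noindent{\bf Case $\kappa<h$: upper bounds.}
The \emph{chessboard path} fills the first layer along $(W_a)$ and then the second layer along $(W_b)$. In the first phase its energy is at most $F(a)\le\gamma(u)$. In the second it is at most $-uL^2+\gamma(v)<\gamma(u)$.

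The \emph{rim path} goes from $(Q_j,Q_j)$ to $(Q_{j+1},Q_{j+1})$ by adding the bar to the first layer and then to the second, for $j=1,2,\dots$ in turn. After the first site of a bar, $f$ decreases. So the peaks of $f$ along this path are
\[
C_j=F(q_j+1)+G(q_j),\qquad D_j=F(q_{j+1})+G(q_j+1).
\]
The increments $D_{j+1}-D_j=4-u\ell_{j+1}-v\ell_j$ decrease strictly in $j$. At $j=2\lambda-3$, $2\lambda-2$ and $2\lambda-1$ they equal
\[
4-2h(\lambda-1)>0,\qquad \kappa-\kappa_1,\qquad 4-2h\lambda<0 .
\]
So $D_j$ has a unique maximum, at $j^*$. Since $D_{2\lambda-1}=2\gamma(h)-u(\lambda-1)$, we get $D_{j^*}=\Gr$. Moreover $C_j\le2g_h(q_j+1)-2+v<2\gamma(h)-1$. If $\kappa\ge h/2$, then $u(\lambda-1)<1$, so $C_j<\Gr$ for all $j$ and the rim path has height $\Gr$. As $\kappa_c>h/2$, we conclude that $\Gamma\le\min\{\gamma(u),\Gr\}$.

\medskip\noindent{\bf Case $\kappa<h$: lower bound.}
Put $m=n_u$ and $n=q_{j^*}+1$, so that $n\le m$. An unbounded planar path leaves the region $\{a<m,\ b<n\}$ through one of two sides.

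On the side $b=n$, $n\le a<m$, we use that $F$ decreases on each block and that $F(q_i)$ increases strictly for $2\le i\le2\lambda_u-1$. This gives $f\ge D_{j^*}=\Gr$, with equality only at $a=q_{j^*+1}$.

On the side $a=m$, $b<n$, we have $f(m,0)=\gamma(u)$. For $1\le b\le q_{j^*}$, concavity gives $G(b)\ge\min\{G(1),G(q_{j^*})\}$. Now $F(m)+G(1)>\gamma(u)$. Also, since $F(m)=\max F$,
\[
F(m)+G(q_{j^*})\ge F(q_{j^*+1}+1)+G(q_{j^*})=\Gr+2\kappa .
\]
Hence $\Gamma=\min\{\gamma(u),\Gr\}$. We record the equality cases:
\begin{equation}\label{eq:cut}
\text{\begin{minipage}{0.8\textwidth}On the two sides $f>\Gamma$, except at $(m,0)$ if $\kappa\le\kappa_c$ and at $(q_{j^*+1},n)$ if $\kappa\ge\kappa_c$, where $f=\Gamma$.\end{minipage}}
\end{equation}

\medskip\noindent{\bf Case $\kappa>h$.}
Now $F$ is strictly increasing. Put $n=n_h$. Just before $b$ first equals $n+1$, a planar path is at a point with $b=n$ and $a\ge n+1$. So $\Gamma\ge f(n+1,n)=2\gamma(h)+\kappa-h$.

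The diagonal path attains this value only at $(n+1,n)$. Indeed, by \eqref{eq:diag}, $f(i,i)\le2\gamma(h)$. If $p(i+1)=p(i)$, then $f(i+1,i)=2g_h(i)+\kappa-h$, which is maximal only for $i=n$. If $p(i+1)>p(i)$, then $f(i+1,i)\le2\gamma(h)-2+h+\kappa$, which is smaller. \qed

\subsection{Proof of Theorem \ref{th:gate}(a)}\label{ss:gate}

\begin{proof}[Proof of Theorem \ref{th:gate}(a)]
Consider a critical edge. The two sites in Proposition \ref{p:gate}(a) lie in different classes. So the critical configuration shares one endpoint with its predecessor on the path, and the other endpoint with its successor. By Lemma \ref{l:transfer}(b), the first endpoint is joined to $\mi$, and the second to $\pl$, by trajectories of height less than $\Gamma$. We call them the \emph{inner} and the \emph{outer} endpoint. It follows that every gate contains every critical edge.

Conversely, suppose that an optimal trajectory uses no critical edge. Add a loop at $\mi$ at its beginning and a loop at $\pl$ at its end. Lemma \ref{l:transfer}(a) then gives a path from $\emptyset$ to $\hL$ of height $\Gamma$ that avoids $\cC$. This contradicts Proposition \ref{p:gate}(b).
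\end{proof}

\begin{proof}[Proof of Proposition \ref{p:gate}]
(a) Use the chessboard path, the rim path or the lifted diagonal path, according to the type of $\xi$. Choose $(W_n)$ to pass through the shapes occurring in $\xi$. We saw in Section \ref{ss:two} that the path reaches $\Gamma$ only at $\xi$. In the first two cases the two sites are neighbors in a bar. In the third they lie above the same point of $\Lambda$.

(b) Call a configuration \emph{accessible} if it can be reached from $\emptyset$ by a path of height at most $\Gamma$ that avoids $\cC$. We describe all accessible configurations by induction along the path. They will all have $|U|$ bounded independently of $L$, so the planar bounds apply at each step, and $\hL$ is not accessible.

\medskip\noindent{\bf Case $\kappa<h$.}
Keep $m=n_u$ and $n=q_{j^*}+1$, and let $\cJ=\{a<m,\ b<n\}$. Suppose that a flip leads from $\xi\in\cJ$ to $\xi'\notin\cJ$, and that both have energy at most $\Gamma$. By \eqref{eq:cut} there are two possibilities, and in both $H(\xi')=f(a',b')=\Gamma$.

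(i) \emph{The flip adds a site to $I$, and $(a',b')=(q_{j^*+1},n)$.} Then $U$ has minimal perimeter, so it is a $Q_{j^*+1}$. Applying \eqref{eq:UI} to $\xi$ gives $|\partial I|+2e\le2(j^*+1)-v$. Since $|I|=q_{j^*}$, it follows that $I$ is a $Q_{j^*}$ and $e=0$. So $U\setminus I$ is a bar, and it lies in a single layer. Hence $\xi'\in\cC_{\rm rim}\subseteq\cC$.

(ii) \emph{The flip adds a site to $U$, and $(a',b')=(m,0)$.} In the same way $|\partial U|+2e\le4\lambda_u-u$, so $U$ is a $\lambda_u\times(\lambda_u-1)$ rectangle in a single layer. Since $H(\xi')=\Gamma$, the new site is a protuberance in the same layer. If it is on a longest side, then $\xi'\in\cC_{\rm chess}\subseteq\cC$. Otherwise $\xi'$ belongs to the set $\cD$ of configurations with one empty layer whose other layer $A$ satisfies
\[
|A|\ge m,\qquad|\partial A|=4\lambda_u,\qquad A\subseteq R\ \text{ for some $(\lambda_u+1)\times(\lambda_u-1)$ rectangle }R.
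\]

We check that $\cD$ is a dead end. On $\cD$ we have $H\ge\Gamma-u(\lambda_u-2)>\Gamma-2$. Adding a site to the empty layer costs at least $4-v$, so it exceeds $\Gamma$. A flip that increases $|\partial A|$ leads to energy at least
\[
4\lambda_u+2-u\lambda_u^2=\Gamma+2-u(\lambda_u-1)>\Gamma ,
\]
and this includes adding any site outside $R$. Every other flip leads to $\cD\cup\cJ$. Thus all accessible configurations lie in $\cJ\cup\cD$.

\medskip\noindent{\bf Case $\kappa>h$.}
Put $n=n_h$ and $\cJ=\{b<n\}$. Recall that $F$ is strictly increasing and unbounded, and that
\[
\Gamma=F(n)+G(n)+\kappa-h=8\lambda-2hn+\kappa-h .
\]
Suppose that a flip leads from $\xi\in\cJ$ to $\xi'\notin\cJ$, both of energy at most $\Gamma$. In $\xi$ we have $b=n-1$ and $a\ge n$. If $|\partial I|\ge4\lambda$, then $H(\xi)\ge F(n)+G(n)+v>\Gamma$. So $I$ is a $\lambda\times(\lambda-1)$ rectangle. The bound $H(\xi')\le\Gamma$ forces $|\partial I'|=4\lambda$, so $I'$ is this rectangle with a protuberance.

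Suppose first that the protuberance is on a longest side. Consider any configuration of energy at most $\Gamma$ with this intersection $I'$. Either its union is $I'$, or its union has $n+1$ sites and perimeter $4\lambda$. In the latter case it belongs to $\cC_{\rm plus}$. So from here an accessible path can only return to $\cJ$.

Suppose next that the protuberance is on a shortest side. Then $\xi'$ belongs to the set $\cD$ of configurations with $b\ge n$ and $I\subseteq R$, for some $(\lambda+1)\times(\lambda-1)$ rectangle $R$. Such an $I$ meets every row and every column of $R$. If $b\ge n+1$, it meets each of them at least twice. We need the following observation:
\begin{equation}\label{eq:claim}
\text{if }s(I)\ge2\lambda+1,\ b\le\lambda^2\text{ and }H\le\Gamma,\text{ then }U=I\text{ and }b\ge n+2 .
\end{equation}
Indeed, \eqref{eq:UI} gives $H\ge8\lambda+4-2hb+(\kappa-h)(a-b)$. If $a>b$, then $H-\Gamma\ge4-2h(\lambda-1)>0$. If $a=b\le n+1$, then $H-\Gamma\ge4-h-\kappa>0$.

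A flip from $\cD$ stays in $\cD\cup\cJ$ unless it adds to $I$ a site $x\notin R$. In that case \eqref{eq:claim} applies to the new configuration. So its union equals its intersection, and the part inside $R$ has at least $n+1$ sites. The next flip makes $U\ne I$. By \eqref{eq:claim} it must reduce $s(I)$ to at most $2\lambda$, and only the removal of $x$ from $I$ does this. The path is then back in $\cD$.

We conclude that all accessible configurations have $b\le\lambda^2$. Then $f(a,b)\le\Gamma$ bounds $a$ as well.
\end{proof}

\section{Proof of the sharp asymptotics}\label{s:sharp}

Throughout this section $\varphi(\sigma)=\PP_\sigma(\tau_\mi<\tau_\pl)$.

\subsection{Proof of Theorem \ref{th:time}}\label{ss:time}

\noindent{\bf The capacity.}
Call a function $\psi$ \emph{admissible} if $\psi(\mi)=1$, $\psi(\pl)=0$, and $\psi$ is constant along every edge of energy less than $\Gamma$. Define
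\begin{equation}\label{eq:K}
\frac1K=\min_{\psi\text{ admissible}}\ \sum_{\{\sigma,\eta\}:\,H(\sigma,\eta)=\Gamma}(\psi(\sigma)-\psi(\eta))^2 .
\end{equation}
Since $\Phi(\mi,\pl)=\Gamma$, admissible functions exist and the minimum is positive. Using a minimizer as a test function gives $\limsup e^{2\beta\Gamma}\cp(\mi,\pl)\le1/K$. This bound forces every limit point of $\varphi$ to be admissible, which gives the matching lower bound. Thus
\begin{equation}\label{eq:sharpcap}
e^{2\beta\Gamma}\cp(\mi,\pl)\to1/K .
\end{equation}

Let $d=2$ and let $(h,\kappa)$ be regular. An admissible function equals $1$ at inner endpoints and $0$ at outer endpoints, so $1/K\ge N$. Let $\cW$ be the set of states that can be reached from $\mi$ through noncritical edges of energy at most $\Gamma$. By Theorem \ref{th:gate}(a), $\pl\notin\cW$. So the indicator of $\cW$ is admissible, and only critical edges contribute to \eqref{eq:K}. Hence $1/K=N$.

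\medskip\noindent{\bf Mean and limit law.}
We claim that
\begin{equation}\label{eq:mass}
\sum_\sigma\pi(\sigma)\varphi(\sigma)=1+o(1).
\end{equation}
The term $\sigma=\mi$ is $1+o(1)$, the term $\sigma=\pl$ vanishes, and the terms with $H(\sigma)>0$ are $o(1)$. For the remaining states \eqref{eq:down} holds, and it implies $\Phi(\sigma,\mi)\ge\Gamma$. By \eqref{eq:cap},
\[
\pi(\sigma)\varphi(\sigma)\le Ce^{-2\beta(H(\sigma)+\Gamma-\Phi(\sigma,\pl))}=o(1).
\]
This proves \eqref{eq:mass}. Summing \eqref{eq:green} over $\sigma$ and using \eqref{eq:sharpcap} gives the asymptotics of $\EE_\mi\tau_\pl$.

Let $M$ be the number of visits to $\mi$ before $\tau_\pl$. It is a geometric variable and $M\le\tau_\pl$. By \eqref{eq:green} and \eqref{eq:mass}, $\EE_\mi\tau_\pl=(1+o(1))\EE_\mi M$. So $(\tau_\pl-M)/\EE_\mi\tau_\pl\to0$ in $L^1$, and the exponential law follows.

\medskip\noindent{\bf Mixing time and spectral gap.}
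The update rule is monotone. Couple the chains from all initial states by using the same uniform variables. They have all coalesced by the time the chain from $\mi$ hits $\pl$. Hence
\[
\mu(\pl)-\PP_\mi(\tau_\pl\le t)\le\max_\sigma\|P^t(\sigma,\cdot)-\mu\|_{TV}\le\PP_\mi(\tau_\pl>t).
\]
Since $\mu(\pl)\to1$, the claim on $t_{\rm mix}$ follows from the exponential law.

Applying the coupling to an eigenfunction gives $|1-\rho_\beta|^t\le\PP_\mi(\tau_\pl>t)$. With $t=\lceil\EE_\mi\tau_\pl\rceil$ we obtain $\rho_\beta\ge(1+o(1))/\EE_\mi\tau_\pl$. Conversely, under $\mu$ the function $\varphi$ has Dirichlet form $\cp(\mi,\pl)/Z$. Its variance is $(1+o(1))/Z$, by \eqref{eq:mass} and because $Z\to\infty$. So $\rho_\beta\le(1+o(1))\cp(\mi,\pl)$. \qed

\subsection{Proof of Theorem \ref{th:gate}(b)}\label{ss:unif}

By \eqref{eq:green}, the expected number of steps from $\sigma$ to $\eta$ up to time $\tau_\pl$ is
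\[
e^{-2\beta H(\sigma,\eta)}\varphi(\sigma)/\cp(\mi,\pl).
\]
If $H(\sigma,\eta)>\Gamma$, this is $o(1)$. So w.h.p.\ the trajectory is optimal, and it uses a critical edge. For each critical edge the expected number of steps is $1/N+o(1)$ from the inner to the outer endpoint, and $o(1)$ in the opposite direction. The total expected number of critical steps is therefore $1+o(1)$. Hence w.h.p.\ there is exactly one, it is directed outward, and each critical edge has probability $1/N+o(1)$. \qed

\subsection{Proof of Theorem \ref{th:route}}\label{ss:route}

We compare the automaton with constrained versions of itself. The process $(Y_t)$ associated with $(X_t)$ resamples the classes $\hL_0$ and $\hL_1$ alternately, by the heat-bath rule for $H$. Given $\zeta^-\subseteq\zeta^+\subseteq\hL$, the \emph{constrained process} in $[\zeta^-,\zeta^+]$ does the same, but keeps the sites of $\zeta^-$ occupied and the sites outside $\zeta^+$ empty. Use the same uniform variables for both processes. By monotonicity, a constrained process with $\zeta^-=\emptyset$ that starts below $Y$ stays below it. One with $\zeta^+=\hL$ that starts above $Y$ stays above it.

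A constrained process is the sequence of edges crossed by a random walk on a bipartite network. The vertices are the allowed occupations of $\hL_0$ and those of $\hL_1$, and the edges are the configurations in $[\zeta^-,\zeta^+]$. Lemma \ref{l:transfer} applies to this network. In the next lemma, paths stay in $[\zeta^-,\zeta^+]$.

\begin{lemma}\label{l:walk}
Start a constrained process $Y'$ from $\xi$, with either class updated first.
\begin{itemize}
\item[(i)] If $\Phi(\xi,\xi')<\Phi(\xi,\cB)$, then w.h.p.\ $Y'$ hits $\xi'$ before the set $\cB$.
\item[(ii)] The mean hitting time of a set $\cS$ is at most $C\exp\big(2\beta\max_\zeta[\Phi(\zeta,\cS)-H(\zeta)]\big)$.
\item[(iii)] $\PP(Y'_t=\zeta)\le Ce^{-2\beta(H(\zeta)-H(\xi))}$ for all $t$ and $\zeta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho$ be the initial vertex, which is an endpoint of $\xi$. Replace each target edge by two edges of the same energy, joining its endpoints to a new vertex $\dagger$. Crossing a target edge then means hitting $\dagger$.

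(i) By \eqref{eq:cap} and \eqref{eq:green}, the expected number of crossings of an edge $\zeta$ before $\tau_\dagger$ is at most $Ce^{-2\beta(H(\zeta)-\Phi(\xi,\xi'))}$. So w.h.p.\ no edge of energy greater than $\Phi(\xi,\xi')$ is crossed. By Lemma \ref{l:transfer}(a), $\cB$ is then not reached.

(ii) Sum the inequality in \eqref{eq:green} over all vertices and use \eqref{eq:cap}.

(iii) By reversibility, the walk is at a vertex $\sigma$ at a given time with probability at most $\pi(\sigma)/\pi(\rho)$. Moreover $\pi(\rho)\ge e^{-2\beta H(\xi)}$.
\end{proof}

If $\kappa>h$, every edge at a chessboard has energy at least $(\kappa-h)L^2>\Gamma$. By Section \ref{ss:unif}, w.h.p.\ no such edge is used, and the theorem follows.

Let $\kappa<h$. The chessboards are joined to $\pl$ with height less than $\Gamma$, so they are not in $\cW$. Hence w.h.p.\ they are not visited before the first critical step. After that step the chain is w.h.p.\ at an outer endpoint. This is also an endpoint of the successor $\xi^+$ of the critical configuration on the path of Proposition \ref{p:gate}(a). By the strong Markov property we may restart $Y$ from $\xi^+$. In view of Theorem \ref{th:gate}(b) and \eqref{eq:N}, it suffices to prove the following two lemmas.

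\begin{lemma}\label{l:chess}
If the critical step is in $\cC_{\rm chess}$, then w.h.p.\ $\tau_{\rm chess}<\tau_\pl$.
\end{lemma}

\begin{proof}
By symmetry, assume that the second layer of $\xi^+$ is empty. Put $\chi=(\Lambda,\emptyset)$ and $T=\lceil e^{5\beta}\rceil$.

\emph{Lower process.} Consider the constrained process in $[\emptyset,\chi]$ started from $\xi^+$. Its energy is $|\partial A|-u|A|$. We have $\Phi(\xi^+,\chi)<\Gamma\le\Phi(\xi^+,\emptyset)$, because a path to $\emptyset$ passes through $|A|=n_u$. By Lemma \ref{l:walk}(i), the process w.h.p.\ hits $\chi$ before $\emptyset$.

From any $A\ne\emptyset,\Lambda$ one can reach a lower energy by climbing less than $2$, as in \cite{NeSc}. Indeed, if an empty site has two neighbors in $A$, adding it lowers the energy. Otherwise the components of $A$ are rectangles or winding strips. If one of them has a side of length at least $\lambda_u$, add a bar along it. If not, remove a side of a rectangle.

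By Lemma \ref{l:walk}(ii), the mean time to hit $\{\emptyset,\chi\}$ is thus at most $Ce^{4\beta}$. So w.h.p.\ $\chi$ is hit before time $T$. Since $\chi$ is the unique minimum of the constrained energy, Lemma \ref{l:walk}(iii) shows that w.h.p.\ the process is at $\chi$ at time $T$.

\emph{Upper process.} Consider the constrained process in $[\chi,\hL]$ started from $\chi$. Its energy is $H(\chi)+|\partial B|-v|B|$. To reach $|B|\ge b^*$ it must cross an edge of energy at least $H(\chi)+\gamma(v)$, and $\gamma(v)>5$ by \eqref{eq:gamma}. By Lemma \ref{l:walk}(iii) and a union bound, w.h.p.\ $|B|<b^*$ up to time $T$. By \eqref{eq:Gpos} and Lemma \ref{l:walk}(iii), w.h.p.\ $B=\emptyset$ at time $T$.

The process $Y$ lies between these two. So w.h.p.\ $Y_T=\chi$, and $X_T$ is a chessboard. Moreover $\pl$ has not been visited, since that requires $|B|\ge L^2/2$.
\end{proof}

\begin{lemma}\label{l:plus}
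If the critical step is in $\cC_{\rm rim}$, then w.h.p.\ $\tau_\pl<\tau_{\rm chess}$.
\end{lemma}

\begin{proof}
Here $\kappa>h/2$, so $v>3h/2$ and $v>3u$. Let $\cB$ be the set of configurations in which $I$ contains no two adjacent sites. It is a decreasing set, and $Y_t\in\cB$ whenever $X_t$ is a chessboard. Put $n=q_{j^*}+1$. Let $\zeta_k=(Q_k,Q_k)$ be the pairs of quasi-squares on the rim path through $\xi^+$.

For $j^*\le k\le2L-3$, \emph{stage $k$} is the constrained process in $[\emptyset,\zeta_{k+1}]$. It starts from $\xi^+$ if $k=j^*$, and from $\zeta_k$ otherwise. We show that w.h.p.\ it hits $\zeta_{k+1}$ before $\cB$.

A path from the starting point to $\cB$ contains a configuration with $b\ge n$ and $|\partial I|-vb\ge G(n)$. Indeed, either it passes through $b=n$, or it ends with $b>n$ and $|\partial I|=4b$. All its layers lie in $Q_{k+1}$, whose sides are less than $L$, so the planar bounds apply. By concavity of $i\mapsto F(q_i)$, its height is at least
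\begin{equation}\label{eq:back}
G(n)+\min_{n\le a\le q_{k+1}}F(a)=\min\{\Gamma,\ G(n)+F(q_{k+1})\}.
\end{equation}

For $k=j^*$ this value is $\Gamma$, and the rim path from $\xi^+$ to $\zeta_{k+1}$ is lower. For $k>j^*$ the rim path has height $\max\{C_k,D_k\}<\Gamma$. For $i\ge j^*$ we have $v\ell_i>\frac{3h}2(\frac2h-1)>2$. So $G(q_i+1)$ is strictly decreasing for $i\geq j^*$, by \eqref{eq:incr}. This gives $D_k<F(q_{k+1})+G(n)$, and also
\[
C_k\le F(q_{k+1})+G(n)+u(\ell_k-1)-v(\ell_{k-1}-1)<F(q_{k+1})+G(n).
\]
The last inequality uses $\ell_k\le\ell_{k-1}+1$, $\ell_{k-1}\ge4$ and $v>3u$. So the rim path stays strictly below \eqref{eq:back}, and Lemma \ref{l:walk}(i) applies.

The final stage starts from $\zeta_{2L-2}$, a pair of squares of side $L-1$, and has no constraint. On the torus the missing sites can be added in an order in which each has at least two neighbors in its layer, so that the energy decreases. Hence, for large $L$,
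\[
\Phi(\zeta_{2L-2},\hL)=8(L-1)-2h(L-1)^2<-uL^2 .
\]
On $\cB$, \eqref{eq:UI} gives $H\ge-uL^2$. By Lemma \ref{l:walk}(i), w.h.p.\ $\hL$ is hit before $\cB$.

Run the stages one after another, each coupled below $Y$. When a stage ends, $Y$ contains the starting point of the next one. There are finitely many stages and $\cB$ is decreasing. So w.h.p.\ $Y$ reaches $\hL$ without entering $\cB$.
\end{proof}

This completes the proof of Theorem \ref{th:route}.

\end{document}
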